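# Routing and Staffing when Effort is Hidden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of many-server queues with strategic servers usually let each server choose one service rate for all time, and routing rules that reward speed assume the manager can see that rate. We remove both assumptions. Servers work random shifts, value idle time, and may change their hidden rates after any history. The manager sees only job completions and pays no bonuses.

We first determine the capacity of this system over all routing policies and all equilibria. With $N$ positions it equals $N\theta$, where $\theta$ is the value of a one-server contract. We then solve the joint routing and staffing problem up to an additive constant, provided that shifts are long enough. At arrival rate $\lambda$, fewer than $\lambda/\theta$ servers are unstable in every equilibrium, while $\lambda/\theta+O(1)$ servers can keep the mean queue exponentially small in $\lambda$. The optimal cost therefore has no square-root term. The policy pays for speed with idle time and has idle servers insure the manager against fluctuations in demand.

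## 1. Introduction.

When service rates are fixed, the economical way to staff a large queue is to cover the offered load and add a margin of order $\sqrt\lambda$ [5, 9]. Gopalakrishnan, Doroudi, Ward and Wierman [8] showed that this advice can fail when servers weigh idle time against effort. Under common routing rules, their servers need a margin of order $\lambda$. They also showed, for two servers, that routing based on service rates can induce faster work, and they asked how routing and staffing should be chosen together.

Their model assumes that a server's rate does not depend on the state of the system. Their rate-based policies also assume that the rate is observed. Both assumptions matter for design. A manager who sees only completions cannot tell a slow server from an unlucky one. A server who knows how she is scored can coast when she is ahead and give up when she is behind. Any rule that rewards measured speed invites such responses.

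This paper asks how many servers are needed, and how work should be routed to them, when all such responses are allowed.

### 1.1. Contributions of this paper.

*Capacity (Sections 2 and 3).* We formulate the $N$-server queue as a stochastic game with hidden effort. For every $N$ and every mean shift length $\ell$, its capacity is exactly $N\theta$ (Theorem 1). The upper bound covers all history-dependent policies and all equilibria, symmetric or not. As $\ell$ grows, $\theta$ comes within $O(\ell^{-1}\log\ell)$ of the ceiling that would apply if effort could be enforced (Proposition 2).

*Staffing (Section 4).* With linear staffing and waiting costs and long enough shifts, the optimal cost is the wage bill of $\lambda/\theta$ servers plus a bounded amount (Theorem 2).

*Routing (Section 5).* We construct a policy and an exact equilibrium that attain this cost (Theorem 3). Each server works off a debt and then rests. Servers with small remaining debts form a reserve. Fair bets with the reserve cancel the noise from arrivals, completions and shift changes.

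Our model differs from that of [8] in three further ways. Shifts are finite. Effort is costly only while a server works. Finally, the manager may leave servers idle or give them off-line tasks, as in call blending [3]. Our policy keeps only a bounded number of servers on off-line tasks on average.

### 1.2. Related work.

The model of [8] has been extended to payments and service quality [18], to finite buffers [19], and to the choice between pooled and dedicated queues [1]. Büke, dos Reis and Platonov [6] treat heterogeneous servers and rate-weighted random routing. They show that square-root staffing can be optimal when servers are very sensitive to low idleness. In these papers each server chooses a single rate. State-dependent rates appear in the mean-field game of [2], where each server has her own queue.

Closest in spirit is the work of Eliaz, Fershtman and Frug [7], in which idle time is also the only incentive. Their workers can conceal that a task is finished, and their manager maximizes discounted output. Dynamic monetary contracts for a single-server queue are studied in [11, 16]. Sun and Whitt [15] turn idleness into breaks for nonstrategic servers. We know of no earlier capacity or staffing theorem for a pooled many-server queue with hidden, dynamic effort.

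Several of our tools are standard. Promised utility as a state variable is due to Spear and Srivastava [14]. The martingale form of the incentive constraint follows Sannikov [13] and, for Poisson signals, Biais et al. [4]. Our grid is a Markov chain approximation in the sense of [10]. The new ingredients are the existence of a reserve that costs no capacity and the use of that reserve as an insurer.

## 2. A model for servers with hidden effort.

Customers arrive as a Poisson process of rate $\lambda$ to a system with $N$ positions and unlimited waiting room. A server holds a position for one shift. Shift lengths are independent and exponential with mean $\ell=1/r$. When a shift ends, a successor takes over at once and any unfinished job returns to the queue. The system starts empty.

A server is either *idle* or *working*. A working server has a customer's job or an off-line task, which has no value to the manager. She chooses a rate $\mu_t\in[\underline\mu,\overline\mu]$, the hazard rate at which she completes her current task. Let $\chi_t$ indicate that she is working. Her utility is

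$$
\mathbb E\int_{\text{shift}}\big[(1-\chi_t)-c(\mu_t)\chi_t\big]\,dt
=\ell-\mathbb E\int_{\text{shift}}\chi_t\big(1+c(\mu_t)\big)\,dt .
$$

We call the last expectation her *burden*. She seeks to minimize it.

**Assumption.** We have $0<\underline\mu<\overline\mu<\infty$. The effort cost $c$ is increasing and twice continuously differentiable, with $c''>0$ and $c(\underline\mu)=0$. The maximum

$$\theta^\star=\max_{\mu}\frac{\mu}{1+c(\mu)}$$

is attained at an interior point $\mu^\star$.

The condition $c(\underline\mu)=0$ is a normalization, because replacing $c$ by $(c-c(\underline\mu))/(1+c(\underline\mu))$ does not change preferences. Thus the costs $c_E\mu^p$ with $p>1$ are covered whenever the interval contains their efficient rate in its interior.

The public history $(\mathcal F_t)$ records arrivals, assignments, completions, shift ends and the outcomes of the manager's lotteries. It does not record rates.

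- A *policy* assigns tasks as a function of this history, and may interrupt them. The manager commits to it.
- A *strategy* is a predictable rate process. Changing it changes the law of the history only through the intensity of that server's completions.
- An *equilibrium* is a strategy profile in which no server can lower her burden, conditional on the history at the start of her shift.

A server can keep her burden at most $\ell$ by choosing $\underline\mu$. Since $\mu\le\theta^\star(1+c(\mu))$, no position can complete tasks at a long-run rate above $\theta^\star$. This ceiling would remain even if the manager could enforce any effort that leaves the server nonnegative utility.

Suppose a completion lowers a server's expected remaining burden by $\Delta$. Define

$$
m(\Delta)=\arg\max_\mu\{\mu\Delta-c(\mu)\},\qquad R(\Delta)=\max_\mu\{\mu\Delta-c(\mu)\},\qquad b(x,\Delta)=rx-1+R(\Delta).
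$$

Her best response is $m(\Delta)$. If her expected remaining burden is $x$, it must drift at rate $b(x,\Delta)$ between completions. Put $\overline\Delta=c'(\overline\mu)$ and $\Delta^\star=c'(\mu^\star)$. The first-order condition for $\mu^\star$ gives $\theta^\star\Delta^\star=1$ and $R(\Delta^\star)=1$.

**Example 1 (A fixed break after every job).** Suppose work is always available and each completion earns a break of fixed length. Then $x$ and $\Delta$ are constant while the server works, so $b(x,\Delta)=0$. Her throughput is $m(1-R)/(1+c(m))$. For $c(\mu)=\mu^2$, with $\overline\mu>1$ and $\underline\mu$ negligible, this is $m(1-m^2)/(1+m^2)$. The best break length gives about $0.30$, whereas $\theta^\star=0.5$. Theorem 1 and Proposition 2 show that, with long shifts, nearly all of this gap can be recovered.

## 3. The capacity of the $N$-server system.

### 3.1. Quota contracts.

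Fix a mesh $h=\ell/n$, with $n$ a positive integer, and the grid $\{0,h,\dots,\ell\}$. Functions on the grid are interpolated linearly. At a grid point $0<x<\ell$, the *admissible* rewards are $\Delta\in[0,\min(x,\overline\Delta)]$. At $x=\ell$, only $\Delta=0$ is admissible, and then $b=0$. Writing $m=m(\Delta)$ and $b=b(x,\Delta)$, define

$$
\mathcal HF(x,\Delta)=m\big[1+F(x-\Delta)-F(x)\big]+b^+\frac{F(x+h)-F(x)}h+b^-\frac{F(x-h)-F(x)}h-rF(x).
$$

Let $F_h$ be the pointwise infimum of all concave $F\ge0$ with $F(0)=0$ that satisfy $\mathcal HF(x,\Delta)\le0$ at all admissible pairs. Let $[0,\bar x]$ be the largest initial interval on which $F_h$ is linear, and let $\gamma$ be its slope there.

Proposition 1 below provides, for each grid point $x\ge\bar x$, a reward $\Delta(x)$ that makes the constraint tight. We abbreviate $m(x)=m(\Delta(x))$ and $b(x)=b(x,\Delta(x))$.

The *quota contract* tracks a number $x$, called the server's *debt*. A lottery is *fair* if it preserves the mean of the debt. The rules are as follows.

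- While $x\ge\bar x$, she works and is asked to use rate $m(x)$.
- At rate $|b(x)|/h$, her debt takes a step of size $h$ in the direction of $b(x)$.
- A completion lowers her debt by $\Delta(x)$. A result of at least $\bar x$ is rounded fairly to a neighboring grid point.
- A debt below $\bar x$ is settled by a fair lottery between $0$ and $\bar x$.
- At debt $0$ she is *released* and stays idle for the rest of her shift.

**Proposition 1.**

(a) *$F_h$ satisfies all the constraints, $F_h(x)\le\theta^\star x$, and $F_h(\ell)=\underline\mu\ell$. For every grid point $x\ge\bar x$ there is an admissible $\Delta(x)$ with $\mathcal HF_h(x,\Delta(x))=0$.*

(b) *Under the quota contract, the requested rate is optimal after every history. A server with debt $x$ who uses it has expected remaining burden $x$ and an expected $F_h(x)$ further completions.*

A new server starts at a grid point $x_0$ that maximizes $F_h$. Define

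$$\theta_h=rF_h(x_0),\qquad \theta=\sup_h\theta_h .$$

### 3.2. No policy does better.

Let $Q_t$ be the number of waiting customers, and let $\overline Q=\limsup_{T\to\infty}T^{-1}\int_0^T\mathbb EQ_t\,dt$.

**Theorem 1.** *For every $r>0$ we have $\theta_h\to\theta$ as $h\to0$, and the following hold for every $N$.*

(i) *Under any policy and in any equilibrium, a server completes at most $\theta\ell$ tasks in expectation, given the history at the start of her shift. Hence $\overline Q=\infty$ if $\lambda>N\theta$.*

(ii) *If $\lambda<N\theta$, some policy has an equilibrium with $\overline Q<\infty$.*

In particular, tournaments, comparisons among servers and collective punishments add nothing to capacity. The next result bounds the price of not observing effort.

**Proposition 2.** *There is an $\alpha>0$, depending only on $c$, such that for all small $h$ and all grid points $x$,*

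$$0\le\theta^\star x-F_h(x)\le\theta^\star\ell\, e^{-\alpha(\ell-x)}. \tag{1}$$

*Consequently $\theta^\star-O(r\log(1/r))\le\theta\le\theta^\star$ as $r\to0$.*

## 4. Staffing.

We use the linear costs of [5, 8]. Let $c_S$ be the cost of a position and $\overline w$ the cost of a waiting customer, both per unit time. Define

$$C^\star(\lambda)=\inf\big\{c_SN+\overline w\,\overline Q\big\},$$

where the infimum is over all $N$, all policies and all of their equilibria.

**Theorem 2.** *There is an $r_0>0$, depending only on $c$, with the following property. For each $r\le r_0$ there is a constant $C$ such that, for all large $\lambda$,*

$$\frac{c_S\lambda}{\theta}\le C^\star(\lambda)\le\frac{c_S\lambda}{\theta}+C .$$

The lower bound is Theorem 1(i) and holds for every $r$. The upper bound follows from Theorem 3 below. The threshold $r_0$ does not depend on $\lambda$.

With fixed service rates, the optimal cost exceeds the wage bill at the stability threshold by order $\sqrt\lambda$ [5]. Here the excess is bounded. As in [8], servers are idle for a positive fraction of the time, because idle time is their reward for effort. Theorem 2 says that this same idle time can provide all the protection against congestion that the manager needs.

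## 5. Routing.

Running quota contracts independently attains the capacity, but it ignores the queue. To track demand, the manager needs idle servers who can be called at any moment without loss of capacity. Since $F_h$ is linear on $[0,\bar x]$, servers with debts in that interval can play this role. We first show that there are enough of them.

### 5.1. Quota contracts for long shifts.

In this subsection, $o(\cdot)$ refers to $r\to0$, uniformly over $h\le h_0(r)$, for a sufficiently small $h_0(r)$. We say that a server *enters* when a completion leaves her with debt $x-\Delta(x)\in[\bar x/5,\,3\bar x/10]$.

**Lemma 1.**

(a) *We have $\bar x=\Delta^\star+o(1)$ and $\gamma\bar x=1+o(1)$. For grid points $x\in[\bar x,3\overline\Delta]$,*

$$F_h(x)=\theta^\star x+o(1),\qquad\Delta(x)=\Delta^\star+o(r),\qquad b(x)=rx+o(r).$$

(b) *For each small $r$, the probability that a new server enters during her shift is bounded below by a positive number that does not depend on $h\le h_0(r)$.*

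The next lemma says that a server called to work with debt $\bar x$ does essentially one job. Let $q(x)=\min\{1,(x-\Delta(x))/\bar x\}$ be the probability that she keeps working after a completion at debt $x$. Put

$$f(x)=|F_h(x)-1|+m(x)q(x)$$

while she works, and $f=0$ once she is released or her shift has ended.

**Lemma 2.** *Let $g(t)$ be the expected value of $f$ at time $t$ for a quota contract started at $\bar x$. Then $\sum_{k\ge0}\sup_{t\in[k,k+1]}g(t)=o(1)$.*

### 5.2. The insured reserve policy.

Choose $h\le h_0(r)$ with $\theta_h\ge\theta-1/N$, and write $F=F_h$. Let $a$ be $r$ times the probability in Lemma 1(b). Set

$$\kappa=21+120/\overline\mu,\qquad \bar n=\lceil\kappa aN\rceil,\qquad \beta=10\overline\mu/a .$$

1. *Primary workers.* A new server follows the quota contract from $x_0$. If she enters, she skips the lottery, keeps her debt, and becomes an idle *underwriter*.

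2. *The pool.* At rate $1$, an underwriter draws a fair lottery between $0$ and $\bar x/2$. With debt $0$ she is released. With debt $\bar x/2$ she joins the idle *on-call pool*, unless it already has $\bar n$ members. In that case she becomes *surplus*: she draws a fair lottery between $0$ and $\bar x$ and follows the quota contract on off-line tasks only.

3. *Recalls.* Whenever a customer is waiting and the pool has at least two members, two of them toss a fair coin. One is released and the other is *recalled* with debt $\bar x$. In addition, each underwriter or pool member with debt $x$ is recalled with debt $\bar x$ at rate $rx/(\bar x-x)$. A recalled worker follows the quota contract for the rest of her shift.

4. *Assignment.* Primary and recalled workers serve customers when any are available. Otherwise they do off-line tasks, which customers interrupt.

The last rule needs some notation. Let $X$ be the number of customers in the system, $B$ the number of primary and recalled servers now working, and $J=X-B$. Then $Q=J^+$, and $J^-$ of these workers are on off-line tasks. Let $V$ be the sum of $F(x)$ over all servers except the surplus ones. Define

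$$Z^0=X-V+\beta (J^-)^2/N .$$

An *event* is an arrival, a completion, a shift end, a step of size $h$, or a ring of one of the clocks in rules 2 and 3. It includes the lotteries and the recall that it triggers. Let $\nu(de)$ be the intensity of events under the requested rates. Let $\zeta(e)$ be the jump of $Z^0$ that event $e$ causes under rules 1–4. An underwriter is *active* while her debt lies in $(\bar x/10,\,2\bar x/5)$.

5. *Insurance.* This rule operates when at least $aN/5$ underwriters are active. Let $\mathcal A(e)$ be the set of active underwriters, excluding the one whose own clock caused $e$, if any. When $e$ occurs, the debt of each $i\in\mathcal A(e)$ changes by $\zeta(e)/(\gamma|\mathcal A(e)|)$. Between events, her debt drifts at rate
$$-\int \mathbf 1\{i\in\mathcal A(e)\}\,\frac{\zeta(e)}{\gamma|\mathcal A(e)|}\,\nu(de).$$

Rule 5 is a fair bet for each underwriter, and together the bets cancel every jump of $Z^0$. Each underwriter bears a share of order $1/N$ and takes no action while she is exposed, so incentives are unaffected.

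**Theorem 3.** *There is an $r_0>0$, depending only on $c$, such that for each $r\le r_0$ there are constants $k_0$ and $\varepsilon>0$ with the following property. Let $\lambda$ be large and $N=\lceil\lambda/\theta\rceil+k_0$. Under the insured reserve policy, the requested rates form an equilibrium and are optimal after every history. In this equilibrium,*

$$\overline Q\le e^{-\varepsilon\lambda},$$

*and the long-run average number of servers on off-line tasks is at most $(k_0+1)\theta/\underline\mu$.*

## 6. Concluding remarks.

When effort is hidden, the number of servers needed is set by a one-server incentive problem. For long shifts, the randomness of the queue adds only a constant.

Our results have limits. Theorems 2 and 3 require $r\le r_0$, and we have not computed $r_0$ or $k_0$. For shorter shifts we know the capacity but not the second-order cost. The lower bounds hold in every equilibrium, but we do not prove that our policy has only one. The policy uses knowledge of $c$, $r$ and $\lambda$, and it needs off-line tasks to keep its promises exactly. Removing those tasks, and allowing privately known effort costs, are natural next problems.

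---

# Technical Appendix

Throughout, a server's debt is set to $0$ when her shift ends. The *drift* of a process is the density of its compensator. Besides Girsanov's theorem and the Hoeffding and Chernoff bounds, we use two standard facts.

- **Meyer–Itô formula** [12, Section IV.7]. Let $\Phi$ be concave and Lipschitz with right derivative $\Phi'$, and let $x$ be a semimartingale. Then $\Phi(x_t)-\int_0^t\Phi'(x_{s-})\,dx_s$ is nonincreasing. Its jumps are $\Phi(x_s)-\Phi(x_{s-})-\Phi'(x_{s-})(x_s-x_{s-})$.
- **Martingale Bernstein inequality** [17]. Suppose a martingale starts at $0$, has jumps at most $d$ in absolute value, and has predictable variation at most $v$. Then it reaches absolute value $u$ with probability at most $2\exp\{-u^2/(2v+2du)\}$.

## PROOFS FROM SECTION 3

### Proof of Proposition 1.

(a) For $F(x)=\theta^\star x$ we have $\mathcal HF=m-\theta^\star(1+c(m))\le0$. So the defining class is nonempty and $F_h\le\theta^\star x$.

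Each constraint says that $(r+m+|b|/h)F(x)$ is at least $m$ plus a nonnegative combination of values of $F$. Hence the infimum $F_h$ satisfies every constraint. It is also concave, and it is positive for $x>0$.

Let $x$ be $\ell$ or a grid point at which the slope strictly decreases. Suppose all constraints at $x$ are strict. The admissible rewards form a compact set, so we could lower $F_h(x)$ slightly without violating them. This would preserve concavity and the constraints at other points, contradicting minimality. So some constraint at $x$ is tight. At $x=\ell$ this gives $F_h(\ell)=\underline\mu\ell$.

Now let $[x_1,x_2]$ be a maximal linear piece with $x_1\ge\bar x$ and slope $p$, and let $\Delta$ be tight at $x_1$. The slope to the left of $x_1$ is at least $p$, so

$$0=\mathcal HF_h(x_1,\Delta)\le m(\Delta)\big[1+F_h(x_1-\Delta)-F_h(x_1)\big]+p\,b(x_1,\Delta)-rF_h(x_1).$$

On the right, replace $x_1$ by an interior grid point $x$ of the piece. The sum of the last two terms does not change, and by concavity the bracket does not decrease. The result is $\mathcal HF_h(x,\Delta)$, which must therefore be zero.

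(b) Suppose the server works at rate $\mu$. All lotteries are fair, so the drift of her debt, including the shift end, is

$$b(x)-\mu\Delta(x)-rx=R(\Delta(x))-\mu\Delta(x)-1\ge-(1+c(\mu)),$$

with equality at $\mu=m(x)$. Thus debt plus accumulated burden is a submartingale under every strategy and a martingale under the requested one. The debt is bounded and ends at $0$, which proves optimality and identifies the burden.

Each lottery takes place within a linear piece of $F_h$. Hence, under the requested rate, $F_h(x_t)$ plus the number of completions has drift $\mathcal HF_h(x,\Delta(x))=0$. ∎

### Proof of Theorem 1.

*Step 1: a limit function.* The $F_h$ are concave, with $0\le F_h\le\theta^\star x$. So every sequence $h\to0$ has a subsequence along which $F_h\to F$ locally uniformly on $[0,\ell)$. The limit is concave and bounded, and

$$\sup F\le\ell\liminf\theta_h \tag{2}$$

along that subsequence. Let $F'$ denote the right derivative. For $x\in[0,\ell)$ and $0\le\Delta\le\min(x,\overline\Delta)$,

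$$m(\Delta)\big[1+F(x-\Delta)-F(x)\big]+F'(x)\,b(x,\Delta)\le rF(x). \tag{3}$$

At points of differentiability, (3) follows from the grid constraints, because the slopes of $F_h$ converge there. At other points it follows by taking limits from the right.

The slope of $F$ may be unbounded near $\ell$. We therefore use $\Phi(x)=F(\rho x)$ with $\rho<1$, which is Lipschitz on $[0,\ell]$, and extend it linearly outside that interval. Apply (3) at $(\rho x,\rho\Delta)$. The function $m$ is uniformly continuous, and

$$|\rho\, b(x,\Delta)-b(\rho x,\rho\Delta)|=O(1-\rho).$$

Also $(1-\rho)\sup_{x\le\ell}|F'(\rho x)|\to0$ as $\rho\to1$, because $F$ is bounded and concave with $F'(0)\le\theta^\star$. Hence

$$m(\Delta)\big[1+\Phi(x-\Delta)-\Phi(x)\big]+\Phi'(x)\,b(x,\Delta)-r\Phi(x)\le\epsilon_\rho \tag{4}$$

for $x\in[0,\ell]$ and $0\le\Delta\le\min(x,\overline\Delta)$, where $\epsilon_\rho\ge0$ and $\epsilon_\rho\to0$.

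Inequality (4) extends to every $\Delta\le x$. Indeed, for $\Delta\le0$ and for $\Delta\ge\overline\Delta$ the rate $m$ is constant. On each of these ranges, the left side depends on $\Delta$ only through $\Phi(x-\Delta)+\Phi'(x)\Delta$. By concavity, this expression increases for $\Delta\le0$ and decreases for $\Delta\ge0$.

*Step 2: incentives in an arbitrary equilibrium.* Fix a server and condition on the history at the start of her shift, which we call time $0$. Let $\tau$ be the end of her shift, $\mu_t$ her equilibrium rate, and $K_t$ her number of completions. Define

$$x_t=\mathbb E\Big[\int_{t\wedge\tau}^\tau\chi_s(1+c(\mu_s))\,ds\,\Big|\,\mathcal F_t\Big].$$

We have $0\le x_t\le\ell$, since otherwise she would gain by switching to $\underline\mu$ on the event $\{x_t>\ell\}$. The process

$$M_t=x_t+\int_0^{t\wedge\tau}\chi_s(1+c(\mu_s))\,ds$$

is a martingale. Let $\Delta_t$ be the predictable mean drop in $x$ at a completion. That is, $\int(x_{s-}-x_s)\,dK_s$ has compensator $\int\Delta_s\mu_s\chi_s\,ds$. Then $x_{t-}-\ell\le\Delta_t\le x_{t-}$.

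If she uses another strategy $\mu'$, Girsanov's theorem shows that $M+\int\chi(\mu'-\mu)\Delta\,ds$ is a martingale under the new law. Her burden therefore changes by

$$\mathbb E'\int_0^\tau\chi_s\Big[\big(\mu_s\Delta_s-c(\mu_s)\big)-\big(\mu_s'\Delta_s-c(\mu_s')\big)\Big]ds .$$

Take $\mu'=m(\Delta)$. The two laws are equivalent on bounded time intervals, so equilibrium forces $\mu_t=m(\Delta_t)$ at almost all working times.

*Step 3: the bound.* Apply the Meyer–Itô formula to $\Phi(x_t)$. In the nonincreasing part, keep only the jumps at her completions and at $\tau$. Put $p=\Phi'(x)$, where $x=x_{t-}$. By Jensen's inequality, the drift of $\Phi(x_t)+K_t$ before $\tau$ is at most

$$\chi\Big\{\mu-p(1+c(\mu))+\mu\big[\Phi(x-\Delta)-\Phi(x)+p\Delta\big]\Big\}+r\big[px-\Phi(x)\big].$$

When $\chi=0$ this is nonpositive, by concavity and $\Phi(0)=0$. When $\chi=1$ it equals the left side of (4). Hence $\mathbb EK_\tau\le\Phi(x_0)+\epsilon_\rho\ell$. Letting $\rho\to1$ gives $\mathbb EK_\tau\le\sup F$.

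By Proposition 1, this bound applies to every quota contract. So $\theta\ell\le\sup F$. Together with (2), this proves that $\sup F=\theta\ell$ and $\theta_h\to\theta$.

The expected number of shifts begun by time $T$ is $N(1+rT)$. Hence

$$\mathbb EQ_T\ge\lambda T-N(1+rT)\theta\ell-N,$$

which completes the proof of (i).

*Step 4: achievability.* Choose $h$ with $\lambda<N\theta_h$. Give every server the quota contract from $x_0$, and give customers priority over off-line tasks. The requested rates form an equilibrium by Proposition 1.

Let $X$ be the number of customers in the system and put $Y=X-\sum_iF_h(x_i)+\theta^\star\ell N$. Then $X\le Y\le X+\theta^\star\ell N$, and $Y$ has bounded jumps at a bounded rate. When $X\ge N$, no server is on an off-line task, so $Y$ has drift $\lambda-N\theta_h<0$. The drift of $Y^2$ is therefore at most $C-\varepsilon X$ for some constants $C$ and $\varepsilon>0$. Integrating gives $\overline Q\le C/\varepsilon$. ∎

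### Proof of Proposition 2.

Let $G(x)=\theta^\star x-F_h(x)$. This function is convex and nonnegative with $G(0)=0$, so it is nondecreasing. Write $G'_\pm$ for its right and left slopes. Substitution gives

$$
\mathcal HF_h(x,\Delta)=-\big[\theta^\star(1+c(m))-m\big]+m\big[G(x)-G(x-\Delta)\big]-b^+G'_+(x)+b^-G'_-(x)+rG(x). \tag{5}
$$

Since $\mu^\star\Delta^\star=1+c(\mu^\star)>1$, we can fix $0<\alpha<1/(2\Delta^\star)$ with $\mu^\star(1-e^{-\alpha\Delta^\star})>\alpha$. Let $x$ maximize $G(x)e^{-\alpha x}$ on the grid. The maximum is positive because $G(\ell)=(\theta^\star-\underline\mu)\ell>0$. We claim that $x=\ell$ when $h$ is small.

If $x<\min(\Delta^\star,\ell)$, convexity gives $G(x+h)\ge(1+h/x)G(x)>e^{\alpha h}G(x)$, a contradiction.

If $\Delta^\star\le x<\ell$, use (5) with $\Delta=\Delta^\star$, for which $b=rx\le1$. We obtain

$$\mu^\star\big[G(x)-G(x-\Delta^\star)\big]\le G'_+(x).$$

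By the choice of $x$, this implies $\mu^\star(1-e^{-\alpha(\Delta^\star-h)})\le(e^{\alpha h}-1)/h$, which is false for small $h$.

The claim follows, and it gives (1). Evaluating $rF_h$ at a grid point next to $\ell-\alpha^{-1}\log\ell$ gives the lower bound on $\theta$. ∎

## PROOFS FROM SECTION 5

### Proof of Lemma 1.

(a) By (1) and convexity, $G$ and its slopes are $O(\ell e^{-\alpha\ell})$ on $[0,3\overline\Delta+h]$. At a tight pair with $x\le3\overline\Delta$, equation (5) therefore gives

$$\theta^\star(1+c(m))-m=O(\ell e^{-\alpha\ell}).$$

The left side is strongly convex in $m$, with minimum $0$ at $\mu^\star$. So $m=\mu^\star+o(r)$. This rate is interior, so $\Delta=c'(m)=\Delta^\star+o(r)$ and $b=rx+o(r)$.

Next we show that $\bar x<\Delta^\star+h$. Suppose not, and write $G(x)=sx$ on $[0,\bar x]$. The constraint at $(\bar x-h,\Delta^\star)$ reads $\mu^\star s\Delta^\star\le0$, so $s=0$. Since $G(\ell)>0$, we have $\bar x<\ell$ and $G'_+(\bar x)>0$. Tightness at $\bar x$ now reads

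$$\theta^\star(1+c(m))-m+b^+G'_+(\bar x)=0 .$$

Both terms are nonnegative, so $m=\mu^\star$ and $b\le0$. But $m=\mu^\star$ forces $\Delta=\Delta^\star$ and $b=r\bar x>0$, a contradiction.

Finally, $\bar x\ge\Delta(\bar x)=\Delta^\star+o(r)$ and $\gamma=\theta^\star+o(1)$. This proves (a). In particular, $\bar x<\overline\Delta$ for small $r$.

(b) We first bound the probability of release from below. By Proposition 2, $\theta_h\ge(\theta^\star+\underline\mu)/2$ for small $r$. Put $\mu'=(\theta^\star+3\underline\mu)/4$, so that $c'(\mu')>0$ and $c(\mu)\ge c'(\mu')(\mu-\mu')$. The server's burden is at most $\ell$, so her expected idle time is at least her expected effort cost. That cost is at least

$$c'(\mu')(\theta_h-\mu')\ell\ge c'(\mu')(\theta^\star-\underline\mu)\ell/4 .$$

Her expected idle time equals $\ell$ times the probability of release. So this probability is bounded below.

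Before release she must visit a debt in $[\bar x,2\overline\Delta]$. It therefore suffices to show that all such debts are *favorable*, meaning that from them she enters with a probability bounded below uniformly in $h$.

On $[\bar x,3\overline\Delta]$, her debt steps upward at a rate between $r\Delta^\star/(2h)$ and $Cr/h$, and it never steps downward. Completions occur at a rate in $[\underline\mu,\overline\mu]$, and the shift ends at rate $r$. Hence, for any grid point $y$ with $x\le y\le3\overline\Delta-\bar x/50$, the following has probability bounded below uniformly in $h$: she climbs from $x$ to $y$ without interruption, and then completes a task before climbing a further $\bar x/50$.

Take $y$ nearest to $1.24\bar x$. By (a), that completion is an entry. So all debts in $[\bar x,1.2\bar x]$ are favorable.

Suppose all debts in $[\bar x,z]$ are favorable, where $1.2\bar x\le z\le2\overline\Delta$. Take $y$ nearest to $z+0.9\bar x$. The completion then leaves her in $[z-0.2\bar x,z]$. So all debts in $[\bar x,z+0.8\bar x]$ are favorable. A bounded number of repetitions covers $[\bar x,2\overline\Delta]$. ∎

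### Proof of Lemma 2.

In this proof, constants depend only on $c$. Let $S$ be the server's total working time and let $z=(x-\bar x)^+$. Her burden is $\bar x$, so $\mathbb ES\le\bar x$ and $\sum_{k\ge0}\mathbb P(S>k)\le1+\bar x$. By Lemma 1(a) and $0\le F_h\le\theta^\star x$,

$$f\le Cz+o(1)\mathbf 1\{\text{working}\}.$$

It remains to show that $\sum_k\sup_{t\in[k,k+1]}\mathbb Ez_t=O(r)$. Let $\mathcal L$ be the generator of the debt, including the shift end.

For $\bar x\le x\le3\overline\Delta$, we have $0<b\le Cr$. A completion never raises $z$, and it lowers $z$ on average by $\min(z,\Delta(x))\ge z/C$. So

$$\mathcal Lz\le Cr-z/C,\qquad \mathcal Lz^2\le Cr .$$

For $x>3\overline\Delta$, no step or completion reaches $\bar x$. Using $b-m\Delta=rx-1-c(m)$ and $rx\le1$, we get for small $r$

$$\mathcal Lz=r\bar x-1-c(m)\le-\tfrac12,\qquad \mathcal Lz^2\le z\big(rx+r\bar x-2-2c(m)\big)+C\le-\tfrac z2+C .$$

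For a large constant $A$, it follows that $\mathcal L(z^2+Az)\le C'r-z/C'$ at all working states. Since $z_0=0$, this gives $\int_0^\infty\mathbb Ez_t\,dt=O(r)\,\mathbb ES=O(r)$.

We also have $\mathcal Lz\le Cr\mathbf 1\{\text{working}\}$. So $\mathbb Ez_t\le Cr$ for $t\le1$, and for $k\ge1$,

$$\sup_{t\in[k,k+1]}\mathbb Ez_t\le\int_{k-1}^k\mathbb Ez_u\,du+2Cr\,\mathbb P(S>k-1).$$

Summing over $k$ completes the proof. ∎

### Proof of Theorem 3.

Choose $r_0$ small enough that, for $r\le r_0$, Lemma 1 applies and

$$\tfrac56\le\gamma\bar x\le1.1,\qquad (\kappa+4)r\le\tfrac1{100},\qquad(\kappa+4)\sum_k\sup_{[k,k+1]}g\le\tfrac1{600}. \tag{6}$$

This is possible because $\kappa$ depends only on $\overline\mu$. Fix such an $r$. From now on, $C$ and $\varepsilon$ denote positive constants that may change from line to line. They may depend on $c$ and $r$, but not on $N$ or $h$. By Lemma 1(b), $a$ is bounded below by such a constant. We take $N$ large.

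*Step 1: the bets are small, and the requested rates form an equilibrium.* Each event triggers at most one recall from the pool and changes $J^-$ by at most one. Also $0\le F\le\theta^\star\ell$ and $J^-\le N$. So $|\zeta|\le C$.

Events other than steps of size $h$ have total rate at most $CN$. For a worker's steps, the rate times the size of the jump in $F$ is at most $C$, because $\mathcal HF(x,\Delta(x))=0$ and all other terms in that equation are bounded. Hence

$$\int|\zeta|\,d\nu\le CN,\qquad\int\zeta^2\,d\nu\le CN. \tag{7}$$

Thus an underwriter's bets form a martingale with jumps at most $C/N$ and predictable variation at most $C/N$ per unit time. She stops betting once her debt leaves $(\bar x/10,2\bar x/5)$. Her debt therefore stays in $[0,\bar x/2]$, so rule 2 is well defined and the recall rates in rule 3 are at most $r$.

Now fix one server and let all others use their requested rates. She bets only while idle, so her bets are fair whatever she did earlier. While she is an underwriter or in the pool, recalls at rate $rx/(\bar x-x)$ give her debt a drift of $rx$. This cancels the drift $-rx$ from the shift end. All other lotteries and coin tosses are fair.

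While she works, the calculation in Proposition 1(b) applies. So debt plus accumulated burden is again a submartingale under every strategy and a martingale under the requested one. This proves the equilibrium claim. From now on, all servers use the requested rates.

*Step 2: good states.* Let $y_i$ be the debt of the server in position $i$ if she is a primary worker, and let $y_i=\partial$ otherwise. The processes $y_i$ are independent Markov chains that restart at each shift end. Rules 2–5 do not affect them.

Let $q_1(y)$ be the probability that a primary worker with debt $y$ is still a primary worker after a completion. Define

$$\varphi(y)=m(y)q_1(y),\quad\varphi(\partial)=r,\qquad\psi(y)=F(y)-1,\quad\psi(\partial)=0 .$$

Let $\bar\varphi$ and $\bar\psi$ be their stationary means.

By Lemma 1(a), a server stops being a primary worker before her shift ends only at a completion. The term $\varphi(\partial)=r$ counts that final completion in expectation, and $mq_1$ counts the others. So $\ell\bar\varphi$ is her expected number of completions as a primary worker. Stopping the martingale of Proposition 1(b) at her entry gives

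$$\theta_h\ge\bar\varphi+a\gamma\bar x/5\ge\bar\varphi+a/6. \tag{8}$$

Call the state *good* if the following three conditions hold.

- (G1) $\big|\sum_i\varphi(y_i)-N\bar\varphi\big|\le aN/100$ and $\big|\sum_i\psi(y_i)-N\bar\psi\big|\le aN$.
- (G2) There are at most $3aN$ underwriters, and at least $aN/5$ of them are active.
- (G3) The sum of $f$ over recalled workers is at most $aN/100$.

**Claim.** *There is an integer $L$, independent of $N$ and $h$, such that for $t\ge2L$,*

$$\mathbb P(\text{the state at time }t\text{ is not good}\mid\mathcal F_{t-2L})\le e^{-\varepsilon N}. \tag{9}$$

To prove the claim, condition on $\mathcal F_s$, where $s=t-2L$. The law of $y_i(u)$ is within $e^{-r(u-s)}$ of stationarity in total variation. For large $L$, Hoeffding's inequality gives (G1) outside an event of probability $e^{-\varepsilon N}$.

For (G2), note that the expected entry rate in one position at time $u$ is within $\overline\mu e^{-r(u-s)}$ of $a$. Fix $u\in\{t-L,\dots,t\}$. A position holds an underwriter at time $u$ only if its server has entered and her rate-$1$ clock has not rung since. These latter events are independent across positions, and each has probability at most $1.1a$ for large $L$.

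The numbers of entries in $(u,u+1]$ are also independent across positions. Each has mean at most $1.1a$ and is at most one plus a Poisson variable with mean $r$. Chernoff's bound gives, outside an event of probability $e^{-\varepsilon N}$ and for all these $u$,

$$\#\{\text{underwriters at }u\}+\#\{\text{entries in }(u,u+1]\}\le3aN. \tag{10}$$

For the lower bound in (G2), generate an underwriter's recalls by thinning a clock of rate $r$. Consider the event that a position's server entered in $(t-1,t]$, and that neither this clock, nor her rate-$1$ clock, nor her shift clock has rung since. These events are independent across positions. Each has probability at least $0.9ae^{-1-2r}\ge a/4$. So at least $aN/5$ of them occur, except with probability $e^{-\varepsilon N}$.

Such a server is active at time $t$ unless her bets moved by $\bar x/10$ within one time unit of entry. By Step 1 and Bernstein's inequality, this has probability at most $e^{-\varepsilon N}$ for each entrant. The expected number of entrants is at most $\overline\mu N$, so a union bound gives (G2).

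For (G3), let $M=1+\theta^\star\ell+\overline\mu$, which bounds $f$. Except with probability $e^{-\varepsilon N}$, at most $2e^{-rL}N$ positions have no shift end in $(t-L,t]$. For large $L$, servers recalled by time $t-L$ therefore contribute at most $aN/300$.

Let $s_j$ be the recall times in $(t-L,t]$, and let $f_j$ be the value of $f$ at time $t$ for the $j$th recalled server. After her recall she is driven only by her own clocks. Hence

$$H_j(u)=\mathbb E\big[e^{f_j/M}\mid\mathcal F_u\big],\qquad u\ge s_j,$$

are bounded martingales with no common jumps. Since $e^v\le1+2v$ on $[0,1]$, we have $H_j(s_j)\le e^{2g(t-s_j)/M}$. It follows that

$$\prod_{j:\,s_j\le u}H_j(u)\,e^{-2g(t-s_j)/M}$$

is a supermartingale that starts at $1$. By Markov's inequality, except with probability $e^{-aN/(300M)}$,

$$\sum_jf_j\le2\sum_jg(t-s_j)+aN/300 .$$

No server is recalled twice. So by (10), each of the $L$ unit intervals contains at most $\bar n+3aN\le(\kappa+4)aN$ recalls. By (6), $2\sum_jg(t-s_j)\le aN/300$. Adding the three contributions gives (G3) and proves the claim.

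*Step 3: the drift of $Z^0$.* Let $n$ be the pool size and let $\delta=\int\zeta\,d\nu$. The bets are martingales, so $\delta$ is the drift of $Z^0$.

Arrivals raise $X$ at rate $\lambda$, and new servers raise $V$ at rate $N\theta_h$. For each server, $F(x)$ plus her completions is a martingale. There are only two other contributions to the drift of $X-V$.

- Off-line completions by the $J^-$ workers do not lower $X$. This contributes at most $\overline\mu J^-$.
- A server who becomes surplus is removed from $V$. In a good state this contributes at most $3aN\gamma\bar x/2\le2aN$, and only when $n=\bar n$.

Suppose the state is good and $J<0$. Then no customer is waiting, and $J$ can fall for only three reasons: a worker completes a task and keeps working; a shift ends in a position that is not counted in $B$; or a recall clock rings. Using (G1)–(G3), (6) and (8), the drift of $J$ is at least

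$$\lambda-\sum_i\varphi(y_i)-\sum_{\text{recalled}}mq-r(\bar n+3aN)\;\ge\;\lambda-N\theta_h+\frac{aN}6-\frac{3aN}{100}\;\ge\;\frac{aN}{10}.$$

The last inequality holds for large $N$, because $N\theta_h-\lambda\le(k_0+1)\theta$.

The process $J^-$ moves by unit jumps at total rate at most $CN$. So in every good state, $\beta(J^-)^2/N$ has drift at most $-2\overline\mu J^-+C_1$, where $C_1$ does not depend on $k_0$. Choose $k_0$ with $k_0\theta\ge C_1+2$. Then $N\theta_h-\lambda\ge C_1+1$, and in good states

$$\delta\le-1-\overline\mu J^-+2aN\,\mathbf 1\{n=\bar n\}. \tag{11}$$

*Step 4: $Z^0$ controls the queue.* Put $Z=Z^0+N\bar\psi+4aN$ and $D=Z^+$. Substitute $X=J+B$ and split $V$ by class of server. In a good state this gives

$$Z=J+\beta(J^-)^2/N-\gamma\bar x\,n/2+4aN+\xi,\qquad|\xi|\le3aN. \tag{12}$$

Here $\xi$ collects the deviation of $\sum_i\psi(y_i)$, which is at most $aN$; the terms $F-1$ of recalled workers, at most $aN/100$; and the terms $F$ of underwriters, at most $1.65aN$.

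If $J>0$, then $n\le1$ by rule 3, and (12) gives $Z\ge J$. In any state, $Q\le X\le D+CN$. Hence

$$Q\le D+CN\,\mathbf 1\{\text{not good}\}. \tag{13}$$

Now suppose the state is good, $n=\bar n$ and $Z>0$. Then $J\le0$ by rule 3, and (12) gives

$$\beta(J^-)^2/N>(\kappa/3-7)aN=40aN/\overline\mu .$$

By the choice of $\beta$, this means $\overline\mu J^->2aN$. Together with (11), we conclude that $\delta\le-1$ in every good state with $Z>0$.

*Step 5: conclusion.* In a good state, rule 5 operates. At an event $e$, the bets raise $V$ by exactly $\zeta(e)$, so $Z$ does not jump. Between events, $Z$ moves with derivative $\delta$. The drift of $D^2$ is then at most $-2D$. In other states, (7) bounds that drift by $CN(D+1)$. So in all states,

$$\text{drift of }D^2\le-2D+CN(D+1)\,\mathbf 1\{\text{not good}\}. \tag{14}$$

Only arrivals raise $X$, and the other terms of $Z$ range over an interval of length $CN$. So $D_t$ is at most $D_{t-2L}+CN$ plus the number of arrivals in $(t-2L,t]$. Using (9), and the Cauchy–Schwarz inequality for the arrivals, we get

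$$\mathbb E\big[(D_t+1)\mathbf 1\{\text{not good at }t\}\big]\le\big(\mathbb ED_{t-2L}+CN\big)e^{-\varepsilon N}.$$

All moments of $D_t$ are finite, so we may integrate (14):

$$\mathbb ED_T^2+2\int_{2L}^T\mathbb ED_t\,dt\le\mathbb ED_{2L}^2+CNe^{-\varepsilon N}\Big(\int_0^T\mathbb ED_t\,dt+NT\Big).$$

For large $N$ we have $CNe^{-\varepsilon N}\le1$, and the integral on the right can be absorbed on the left. It follows that

$$\limsup_{T\to\infty}\frac1T\int_0^T\mathbb ED_t\,dt\le CN^2e^{-\varepsilon N},\qquad \mathbb ED_T^2=O(T).$$

By (9) and (13), $\overline Q\le CN^2e^{-\varepsilon N}$. This is at most $e^{-\varepsilon'\lambda}$ for some $\varepsilon'>0$ and all large $\lambda$.

Finally, $\mathbb EX_T=O(\sqrt T)$, so customers are served at long-run rate $\lambda$. By Theorem 1(i), all tasks together are completed at long-run rate at most $N\theta$. Off-line tasks are therefore completed at rate at most $N\theta-\lambda\le(k_0+1)\theta$. A server on such a task completes it at rate at least $\underline\mu$, which gives the stated bound on their average number. ∎
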